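\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}
\usepackage[round]{natbib}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\newtheorem{prop}[theorem]{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\textsc{Definition}}
\newtheorem{remark}[theorem]{\textsc{Remark}}
\newtheorem{exms}[theorem]{\textsc{Examples}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\dfn}[1]{\textbf{\textit{#1}}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\QD}{\mathsf{QED}}
\newcommand{\InfSL}{\mathsf{InfSL}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\wh}{\widehat}
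\newcommand{\ov}{\overline}

\title{The elementary quotient completion in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Maietti and Rosolini that
quotients, comprehensions and extensional equality can be added freely to
an elementary doctrine. In place of three successive free constructions we
use one, by partial equivalence relations, and we derive its universal
property from a single lemma on subquotients. The same proof covers the
addition of quotients alone. We also determine exactly which conditions on
quotients the theorem requires.
\end{abstract}

\noindent\textbf{MSC 2000}: 03G30 03B15 18C50

\noindent\textbf{Keywords:} elementary doctrine, partial equivalence
relation, subquotient, free construction

\section{Introduction}

Adding quotients freely to a category is a classical problem. For
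categories with finite limits, or weak ones, it is solved by the exact
completion of \citet{CCM} and \citet{CV}. Setoid models over intensional
type theories, such as that of \citet{M09}, need not be exact, since their
equivalence relations are formulas of a logic rather than subobjects. This
led \citet{MRq} to pose the problem for the elementary doctrines of
\citet{Law}.

The main theorem of \citet{MR} says that quotients, comprehensions and
extensional equality can be added freely to any elementary doctrine. It is
Theorem~5.9 in the text of June 2012, whose numbering we follow, and it
rests on Theorem~4.5, which adds quotients alone. The proof composes three
free constructions. To carry it out in full one must establish three
universal properties. One must then check that each later construction
respects the structure added before it, both on doctrines and on the arrows
that it extends.

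Later accounts keep that division. \citet{Tro} works out the three
constructions as 2-monads and studies distributive laws between them.
\citet{DP24,DP26} develop the theory for relational doctrines, where
relations can be composed, and ask when the completions are composable. The
closest earlier work in method is that of \citet{Frey}, who passes from a
tripos to a q-topos in one step and proves a biadjunction. His objects are
partial equivalence relations, as in \citet{HJP}, and his arrows are
classes of maps that respect them. We borrow from him both that category
and the idea of evaluating a relation at its subquotient.

In this paper we show that this idea proves the whole theorem of Maietti
and Rosolini, although an elementary doctrine has no quantifiers and its
comprehensions need not be full. One lemma, \ref{sub}, says how maps,
predicates and products pass to subquotients. It provides the extension of
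both 1-arrows and 2-arrows. The intermediate completions, their universal
properties and the compatibility checks between them are not needed. For
quotients alone our argument is a complete form of the one outlined by
Maietti and Rosolini; the simplification is that the same argument gives
the full theorem, with one more paragraph for the preservation of
comprehensions. No result from the literature on doctrines is assumed.

The statement needs a word of caution. The 2012 text asks only for descent
quotients in the target, and does not ask 1-arrows to preserve
comprehensions. Read to the letter it is false on each count, see
\ref{cex}. We prove it with the definitions used in later work such as
\citet{Tro}: quotients are stable, effective and of effective descent, and
1-arrows preserve the structure that is being added. No strength is lost,
since by \ref{sharp} the proof applies to every target with descent
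quotients for which the universal property holds.

After fixing notation, we study subquotients in Section~3 and prove the
theorem in Section~4. Section~5 identifies our construction with those of
Maietti and Rosolini, and Section~6 examines the hypotheses.

\section{Doctrines with equality}

Let $\cat C$ be a category with binary products and
$P\colon\cat C\op\to\InfSL$ a functor to posets with finite meets. Elements
of $P(A)$ are \dfn{predicates} on $A$, and elements of $P(A\times A)$ are
\dfn{relations} on $A$. We write $f^*$ for $P(f)$ and $f^\sharp$ for
$(f\times f)^*$. For arrows $x,y$ with a common domain we write $\alpha(x)$
for $x^*\alpha$ and $\rho(x,y)$ for $\langle x,y\rangle^*\rho$. An
inequality involving such letters is asserted for all of them or,
equivalently, for product projections. Relations $\rho$ on $A$ and $\sigma$
on $B$ give a relation on $A\times B$,
\[
(\rho\boxtimes\sigma)((x,u),(y,v))=\rho(x,y)\wedge\sigma(u,v).
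\]

\begin{definition}\label{eld}
The functor $P$ is an \dfn{elementary doctrine} if each object $A$ carries
a relation $\delta_A$, its \dfn{equality}, such that
\[
\top\le\delta_A(x,x)\qquad\text{and}\qquad
\varphi(z,x)\wedge\delta_A(x,y)\le\varphi(z,y)
\]
for every $W$ and every $\varphi$ in $P(W\times A)$. We call these laws
reflexivity and substitution.
\end{definition}

\begin{remark}
This is a familiar form of the definition by adjoints, see \citet{Jac} and
\citet{EPR}. The latter definition asks that
\[
\alpha(z,x)\wedge\delta_A(x,y)\le\beta(z,x,y)\quad\text{if and only if}
\quad\alpha(z,x)\le\beta(z,x,x),
\]
with and without the parameter $z$. Taking $\alpha=\top$, $\beta=\delta_A$
gives reflexivity, and taking $\alpha=\varphi$, $\beta=\varphi(z,y)$ gives
substitution. Conversely, reflexivity gives ``only if'' on putting $y=x$,
and substitution in the last argument of $\beta$ gives ``if''.
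\end{remark}

Substitution shows that $\delta_A$ is symmetric and transitive, and that
$\delta_A\le f^\sharp\delta_B$ for $f\colon A\to B$. Also
$\delta_{A\times B}=\delta_A\boxtimes\delta_B$: for $\le$ use the two
projections, and for $\ge$ substitute one coordinate at a time. The
\dfn{kernel} of $f$ is $\ker f=f^\sharp\delta_B$. Thus
\[
\ker f\le\ker(gf)=f^\sharp\ker g,\qquad
\ker(f\times g)=\ker f\boxtimes\ker g .
\]

Elementary doctrines form a 2-category $\ED$:
\begin{description}
\item[a 1-arrow] $F\colon P\to R$ is a functor between the bases that
preserves binary products, together with natural maps $P(A)\to R(FA)$, also
written $F$, that preserve finite meets and satisfy $F\delta_A=\delta_{FA}$.
We identify $F(A\times B)$ with $FA\times FB$.
\item[a 2-arrow] $\theta\colon F\to G$ is a natural transformation such that
$F\alpha\le\theta_A^*G\alpha$ for every $\alpha$ in $P(A)$, as in
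\citet{MRq}.
\end{description}

\begin{definition}
A \dfn{comprehension} of $\alpha$ in $P(A)$ is a monic $m\colon X\to A$
such that an arrow $f$ into $A$ factors through $m$ exactly when
$f^*\alpha=\top$. The doctrine \dfn{has comprehensions} if every predicate
has one. It \dfn{has comprehensive diagonals} if each diagonal is a
comprehension of equality, that is, if $\delta_B(f,g)=\top$ implies $f=g$.
\end{definition}

\begin{remark}\label{pb}
The following facts are immediate from the definition. The comprehensions
of $\top$ are the isomorphisms. If $m$ and $n$ are comprehensions of
$\alpha$ and $\beta$, then $m\times n$ is a comprehension of
$\alpha(x)\wedge\beta(u)$. A commutative square $np=qi$ in which $n$ is a
comprehension of $\gamma$ and $i$ a comprehension of $q^*\gamma$ is a
pullback.
\end{remark}

\section{Subquotients in an elementary doctrine}

A subquotient is formed by restricting to the domain of a relation and then
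dividing by the relation. We first describe the relations involved.

\begin{definition}
A \dfn{partial equivalence relation} on $A$ is a symmetric and transitive
relation $\rho$. Its \dfn{support} is the predicate $|\rho|(x)=\rho(x,x)$.
It is an \dfn{equivalence relation} if $|\rho|=\top$ or, equivalently,
$\delta_A\le\rho$. Its poset of \dfn{descent data} is
\[
\Des_\rho=\{\alpha\in P(A)\mid\alpha\le|\rho|\text{ and }
\alpha(x)\wedge\rho(x,y)\le\alpha(y)\}.
\]
If $\sigma$ is a partial equivalence relation on $B$, a \dfn{map}
$f\colon(A,\rho)\to(B,\sigma)$ is an arrow $f\colon A\to B$ with
$\rho\le f^\sharp\sigma$. For two such maps, $f\sim g$ means
$|\rho|(x)\le\sigma(fx,gx)$.
\end{definition}

Note that $\rho(x,y)\le|\rho|(x)\wedge|\rho|(y)$, and that $\Des_\rho$ has
top element $|\rho|$ and is closed under binary meets. For a map $f$ and
$\beta$ in $\Des_\sigma$ we have $|\rho|\le f^*|\sigma|$ and
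\[
\beta(fx)\wedge\rho(x,y)\le|\rho|(y)\wedge\beta(fx)\wedge\sigma(fx,fy)
\le|\rho|(y)\wedge\beta(fy).
\]
So $|\rho|\wedge f^*\beta$ lies in $\Des_\rho$.

Call an arrow $q$ a \dfn{cover} if every $g$ with $\ker q\le\ker g$ is of
the form $hq$ for a unique $h$. Covers are epic, and two covers with the
same kernel differ by an isomorphism. In particular, a cover whose kernel
is the equality is invertible.

\begin{definition}\label{quot}
An elementary doctrine $P$ \dfn{has quotients} if
\begin{description}
\item[(Q1)] every equivalence relation is the kernel of a cover;
\item[(Q2)] for every cover $q\colon A\to C$, the function
$q^*\colon P(C)\to\Des_{\ker q}$ is an isomorphism of posets;
\item[(Q3)] every pullback of a cover, when it exists, is a cover.
\end{description}
\end{definition}

\begin{remark}
For Maietti and Rosolini, a quotient of $\rho$ is an arrow $q$ universal
among those with $\rho\le\ker q$. Such an arrow is a cover, and a cover is
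a quotient of its own kernel. So (Q1)--(Q3) say that equivalence relations
have quotients which are effective, of effective descent, and stable. Since
1-arrows preserve kernels, a 1-arrow between such doctrines preserves
quotients exactly when it preserves covers.
\end{remark}

\begin{lemma}\label{cov}
In a doctrine with quotients,
\begin{enumerate}
\item if $q$ and $rq$ are covers, so is $r$;
\item if $q$ and $r$ are covers, so is $q\times r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\ker r\le\ker g$, then $\ker(rq)\le\ker(gq)$. So there is a unique
$h$ with $gq=hrq$, that is, with $g=hr$.

(ii) The arrows $q\times\id$ and $\id\times r$ are pullbacks of $q$ and $r$
along projections, hence covers. So it is enough to show that a composite
$p'p$ of covers is a cover. Suppose $\ker(p'p)\le\ker g$. Then $g=hp$ for
some $h$, and $p^\sharp\ker p'\le p^\sharp\ker h$. Now
$p^\sharp=(p\times\id)^*(\id\times p)^*$ reflects the order by (Q2), so
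$\ker p'\le\ker h$ and $h$ factors through $p'$. The factorization of $g$
is unique because $p'p$ is epic.
\end{proof}

\begin{definition}
A \dfn{subquotient} of a partial equivalence relation $\rho$ on $A$ is a
span $A\xleftarrow{m}X\xrightarrow{q}C$ in which $m$ is a comprehension of
$|\rho|$ and $q$ is a cover with kernel $m^\sharp\rho$.
\end{definition}

If $|\rho|$ has a comprehension $m$, then $m^\sharp\rho$ is an equivalence
relation, so (Q1) provides a subquotient.

\begin{lemma}\label{sub}
In a doctrine with quotients, let $A\xleftarrow{m}X\xrightarrow{q}C$ and
$B\xleftarrow{n}Y\xrightarrow{r}D$ be subquotients of $\rho$ and $\sigma$.
\begin{enumerate}
\item Each map $f\colon(A,\rho)\to(B,\sigma)$ induces unique arrows $f_0$
and $\ov f$ that make the diagram
\[
\xymatrix{A\ar[d]_f&X\ar[l]_m\ar[r]^q\ar[d]^{f_0}&C\ar[d]^{\ov f}\\
B&Y\ar[l]^n\ar[r]_r&D}
\]
commute. The assignment $f\mapsto\ov f$ preserves identities and
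composition. If diagonals are comprehensive, $f\sim g$ implies
$\ov f=\ov g$.
\item Each $\alpha$ in $\Des_\rho$ induces a unique predicate $\ov\alpha$
on $C$ with $q^*\ov\alpha=m^*\alpha$. This assignment preserves finite
meets, and $\ov f^{\,*}\ov\beta=\ov{|\rho|\wedge f^*\beta}$ for $\beta$ in
$\Des_\sigma$.
\item The span $(m\times n,q\times r)$ is a subquotient of
$\rho\boxtimes\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $(fm)^*|\sigma|\ge m^*|\rho|=\top$, there is a unique $f_0$.
Since
\[
\ker q=m^\sharp\rho\le m^\sharp f^\sharp\sigma=f_0^\sharp n^\sharp\sigma
=\ker(rf_0),
\]
there is a unique $\ov f$. Functoriality follows from uniqueness. If
$f\sim g$, then
\[
\delta_D(rf_0,rg_0)=\sigma(fm,gm)\ge m^*|\rho|=\top,
\]
so comprehensive diagonals give $\ov fq=\ov gq$, and $\ov f=\ov g$.

(ii) The predicate $m^*\alpha$ lies in $\Des_{m^\sharp\rho}$, so (Q2) gives
$\ov\alpha$. Finite meets are preserved because $m^*$ preserves them and
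$q^*$ is an isomorphism. The last equation follows from
\[
q^*\ov f^{\,*}\ov\beta=f_0^*r^*\ov\beta=f_0^*n^*\beta
=m^*(|\rho|\wedge f^*\beta).
\]

(iii) By \ref{pb}, $m\times n$ is a comprehension of
$|\rho\boxtimes\sigma|$. By \ref{cov}, $q\times r$ is a cover, and its
kernel is $m^\sharp\rho\boxtimes n^\sharp\sigma$.
\end{proof}

\section{Completing with subquotients as a free construction}

We treat all versions of the theorem together. Fix a subset $S$ of
$\{\cc,\xx\}$, where $\cc$ stands for comprehensions and $\xx$ for
extensional equality. The main theorem is the case $S=\{\cc,\xx\}$. The
2-category $\QD_S$ has the 2-arrows of $\ED$, and
\begin{description}
\item[its objects] are the elementary doctrines that have quotients, have
comprehensions if $\cc\in S$, and have comprehensive diagonals if
$\xx\in S$;
\item[its 1-arrows] are those that preserve covers, and also comprehensions
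if $\cc\in S$.
\end{description}
An \dfn{$S$-relation} is a partial equivalence relation if $\cc\in S$, and
an equivalence relation otherwise. In an object of $\QD_S$ every
$S$-relation has a subquotient, and the 1-arrows of $\QD_S$ preserve these
subquotients. As usual, we assume that subquotients can be chosen.

For an elementary doctrine $P$, define a category $\cat E_P$ and a doctrine
$\wh P$ on it:
\begin{description}
\item[an object] is a pair $(A,\rho)$ with $\rho$ an $S$-relation on $A$;
\item[an arrow] is a map $f\colon(A,\rho)\to(B,\sigma)$, taken modulo
$\sim$ if $\xx\in S$;
\item[the fibres] are $\wh P(A,\rho)=\Des_\rho$, and $f$ acts by
$\beta\mapsto|\rho|\wedge f^*\beta$.
\end{description}

\begin{lemma}\label{doc}
These data form an elementary doctrine, in which the equality on $(A,\rho)$
is $\rho$. It has comprehensive diagonals if $\xx\in S$.
\end{lemma}

\begin{proof}
The relation $\sim$ is reflexive on maps, and it is symmetric and
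transitive because $\sigma$ is. It is compatible with composition because
maps preserve relations and supports. If $f\sim g$, then
\[
|\rho|(x)\wedge\beta(fx)\le\sigma(fx,gx)\wedge\beta(fx)\le\beta(gx),
\]
so the action depends only on the class of $f$. It is functorial and
preserves finite meets because $|\rho|\le f^*|\sigma|$.

The object $(A\times B,\rho\boxtimes\sigma)$ is a product, since both being
a map into it and the relation $\sim$ are checked componentwise. By
symmetry and transitivity, $\rho$ lies in $\Des_{\rho\boxtimes\rho}$. Its
restriction to the diagonal is the top element $|\rho|$, which is
reflexivity. For $\varphi$ in $\Des_{\omega\boxtimes\rho}$ we have
\[
\varphi(z,x)\wedge\rho(x,y)\le
\varphi(z,x)\wedge\omega(z,z)\wedge\rho(x,y)\le\varphi(z,y),
\]
which gives substitution. Finally, the equality of $(B,\sigma)$ reindexes
along $\langle f,g\rangle$ to the top element exactly when $f\sim g$.
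\end{proof}

When $\rho\le\tau$, write $\iota\colon(A,\rho)\to(A,\tau)$ for the arrow
given by $\id_A$. For $\alpha$ in $\Des_\rho$ put
$(\alpha\cdot\rho)(x,y)=\alpha(x)\wedge\rho(x,y)$. This is a partial
equivalence relation with support $\alpha$.

\begin{lemma}\label{obj}
The doctrine $\wh P$ is an object of $\QD_S$. Up to isomorphism,
\begin{enumerate}
\item its covers are the arrows $\iota\colon(A,\rho)\to(A,\tau)$ with
$|\rho|=|\tau|$;
\item if $\cc\in S$, the comprehension of $\alpha$ in $\wh P(A,\rho)$ is
$\iota\colon(A,\alpha\cdot\rho)\to(A,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map $f\colon(B,\sigma)\to(A,\rho)$ reindexes $\alpha$ to the top element
exactly when $|\sigma|\le f^*\alpha$, that is, when $f$ is a map into
$(A,\alpha\cdot\rho)$. For two such maps, $\sim$ has the same meaning with
either codomain. This proves (ii).

A $\wh P$-equivalence relation on $(A,\rho)$ is the same as a partial
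equivalence relation $\tau\ge\rho$ with $|\tau|=|\rho|$, and $\tau$ is the
kernel of $\iota\colon(A,\rho)\to(A,\tau)$. A map $g$ out of $(A,\rho)$ has
$\tau\le\ker g$ exactly when it is a map out of $(A,\tau)$, and $\sim$
depends on the domain only through its support. So $\iota$ is a cover,
which proves (Q1) and (i). Reindexing along $\iota$ is the inclusion of
$\Des_\tau$ in $\Des_\rho$, whose image consists of the descent data for
$\tau$. This proves (Q2).

For (Q3), take such a cover and $f\colon(B,\sigma)\to(A,\tau)$. The
relation $\sigma'=\sigma\wedge f^\sharp\rho$ has support $|\sigma|$, so the
left side of the commutative square
\[
\xymatrix{(B,\sigma')\ar[r]^f\ar[d]_\iota&(A,\rho)\ar[d]^\iota\\
(B,\sigma)\ar[r]_f&(A,\tau)}
\]
is a cover. If $\xx\notin S$, the square is a pullback by the definition of
$\sigma'$, and we are done.

If $\xx\in S$, let $g\colon(D,\upsilon)\to(B,\sigma)$ be a pullback of the
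right side along $f$. As in Lemma~4.4 of \citet{MR}, the square gives a
map $s\colon(B,\sigma')\to(D,\upsilon)$ with $gs\sim\id$. Thus
\begin{equation}\label{sec}
|\sigma|(y)\le|\upsilon|(sy)\wedge\sigma(gsy,y).
\end{equation}
The kernel of $g$ is
$\kappa(u,v)=|\upsilon|(u)\wedge|\upsilon|(v)\wedge\sigma(gu,gv)$. So $g$
is the cover $(D,\upsilon)\to(D,\kappa)$ followed by
$g\colon(D,\kappa)\to(B,\sigma)$, and the latter is monic by the definition
of $\kappa$. By \eqref{sec}, $s$ is a map $(B,\sigma)\to(D,\kappa)$ and a
section of that monic. The monic is therefore invertible, and the pullback
is a cover.
\end{proof}

Since $\Des_{\delta_A}=P(A)$ and
$\delta_{A\times B}=\delta_A\boxtimes\delta_B$, the assignment
$A\mapsto(A,\delta_A)$ is a 1-arrow $J\colon P\to\wh P$ which is the
identity on fibres.

A 1-arrow $F\colon P\to R$ induces $\wh F\colon\wh P\to\wh R$ by
$(A,\rho)\mapsto(FA,F\rho)$, $f\mapsto Ff$ and $\alpha\mapsto F\alpha$.
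Indeed, everything in the construction is defined by reindexing, finite
meets and inequalities, and $F$ preserves these. By \ref{obj}, $\wh F$ is a
1-arrow of $\QD_S$. Moreover $\wh FJ=JF$.

\begin{lemma}\label{ev}
For every $Z$ in $\QD_S$ there is a 1-arrow $L\colon\wh Z\to Z$ in $\QD_S$
with $LJ=\id$.
\end{lemma}

\begin{proof}
Choose a subquotient $A\xleftarrow{m}X\xrightarrow{q}C$ for each object
$(A,\rho)$, taking the span of identities when $\rho=\delta_A$. Put
\[
L(A,\rho)=C,\qquad Lf=\ov f,\qquad L\alpha=\ov\alpha .
\]
By \ref{sub}(i) and (ii), this is a functor with natural maps on fibres
that preserve finite meets. Clearly $LJ=\id$.

\emph{Products and equality.} By \ref{sub}(iii), $\rho\boxtimes\sigma$ has
a subquotient ending in $C\times D$. For that subquotient the projections
induce the projections. When $\sigma=\rho$, the predicate $\rho$ induces
$\delta_C$, because $q^\sharp\delta_C=m^\sharp\rho$. By \ref{sub}(i) and
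(ii), $\id_{A\times B}$ induces an isomorphism between the chosen
subquotient and this one, compatible with induced arrows and predicates. So
$L$ preserves products and equality, and hence kernels.

\emph{Covers.} Take $\iota\colon(A,\rho)\to(A,\tau)$ with $|\rho|=|\tau|$,
and let $r$ be the cover chosen for $\tau$. The arrow $\iota_0$ compares
two comprehensions of one predicate, so it is invertible. Hence
$\ov\iota q=r\iota_0$ is a cover, and $\ov\iota$ is a cover by
\ref{cov}(i).

\emph{Comprehensions.} Suppose $\cc\in S$. Take
$\iota\colon(A,\alpha\cdot\rho)\to(A,\rho)$, and let $(m',q')$ be the
subquotient chosen for $\alpha\cdot\rho$. Let $n$ be a comprehension of
$\ov\alpha$. By naturality $\ov\iota^{\,*}\ov\alpha=\top$, so
$\ov\iota=nv$ for some $v$:
\[
\xymatrix{X'\ar[r]^{q'}\ar[d]_{\iota_0}&C'\ar[r]^v\ar[dr]_{\ov\iota}
&N\ar[d]^n\\ X\ar[rr]_q&&C}
\]
Since $m\iota_0=m'$ is a comprehension of $\alpha$ and $m$ is monic,
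$\iota_0$ is a comprehension of $m^*\alpha=q^*\ov\alpha$. So the rectangle
is a pullback by \ref{pb}. Then $vq'$ is a cover by (Q3), and $v$ is a
cover by \ref{cov}(i). The kernel of $\iota$ is the equality
$\alpha\cdot\rho$, so $\ker v\le\ker\ov\iota=\delta_{C'}$. Hence $v$ is
invertible, and $\ov\iota$ is a comprehension of $\ov\alpha$.
\end{proof}

\begin{theorem}\label{main}
Let $S\subseteq\{\cc,\xx\}$. For every elementary doctrine $P$ and every
$Z$ in $\QD_S$, the functor
\[
-\circ J\colon\QD_S(\wh P,Z)\longrightarrow\ED(P,Z)
\]
is an equivalence. Thus $P\mapsto\wh P$ is a left bi-adjoint to the
forgetful 2-functor $\QD_S\to\ED$.
\end{theorem}

\begin{proof}
For $F\colon P\to Z$ we have $L\wh FJ=LJF=F$. So the functor is surjective
on objects.

For an object $E=(A,\rho)$, consider the span
\[
JA\xleftarrow{\ \iota\ }(A,|\rho|\cdot\delta_A)\xrightarrow{\ \iota\ }E .
\]
By \ref{obj} it is a subquotient of $J\rho$; when $\cc\notin S$ its left
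leg is an identity. With respect to these spans, an arrow
$f\colon E\to E'$ is induced by $Jf$, and a predicate $\alpha$ on $E$ is
induced by $J\alpha$. A 1-arrow $G\colon\wh P\to Z$ of $\QD_S$ therefore
takes the span to a subquotient of $GJ\rho$ ending in $GE$, and
\begin{equation}\label{ind}
Gf=\ov{GJf},\qquad G\alpha=\ov{GJ\alpha}.
\end{equation}

Let $H$ be another such 1-arrow, and let $\theta\colon GJ\to HJ$ be a
2-arrow. Since $\theta_{A\times A}=\theta_A\times\theta_A$, we have
$GJ\rho\le\theta_A^\sharp HJ\rho$. So $\theta_A$ induces an arrow
$\ov\theta_E\colon GE\to HE$ by \ref{sub}(i). Any natural extension of
$\theta$ commutes with both legs of the span, so its component at $E$ must
be $\ov\theta_E$.

It remains to see that $\ov\theta$ is a 2-arrow extending $\theta$. For
$E=JA$ the span consists of identities, so $\ov\theta_{JA}=\theta_A$. For
$f\colon E\to E'=(B,\sigma)$, by \eqref{ind} the arrows
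$Hf\circ\ov\theta_E$ and $\ov\theta_{E'}\circ Gf$ are both induced by
$HJf\circ\theta_A=\theta_B\circ GJf$, so they are equal. For $\alpha$ in
$\Des_\rho$ we have $GJ\alpha\le|GJ\rho|\wedge\theta_A^*HJ\alpha$. By
\ref{sub}(ii) and \eqref{ind}, this gives
$G\alpha\le\ov\theta_E^{\,*}H\alpha$. So the functor is full and faithful.
\end{proof}

\begin{remark}
When $\cc\in S$, the comprehensions of $\wh P$ are full. Indeed, the
comprehension of $\alpha$ reindexes $\beta$ to $\alpha\wedge\beta$, so it
factors through the comprehension of $\beta$ only if $\alpha\le\beta$.
Hence \ref{main} also holds if one asks for full comprehensions in $\QD_S$.
\end{remark}

\section{Comparing with the composite constructions}

Maietti and Rosolini use three operations on a doctrine $P$.
\begin{description}
\item[The doctrine $(P)_q$] is, by definition, our $\wh P$ for
$S=\emptyset$.
\item[The doctrine $(P)_c$] has pairs $(A,\alpha)$ as objects, and arrows
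$f\colon(A,\alpha)\to(B,\beta)$ with $\alpha\le f^*\beta$. Its predicates
on $(A,\alpha)$ are those below $\alpha$, and its equality is
$\alpha\cdot\delta_A$.
\item[The doctrine $(P)_x$] has the objects and fibres of $P$, and
identifies $f,g\colon A\to B$ when $\delta_A(x,y)\le\delta_B(fx,gy)$.
\end{description}

\begin{prop}
For $S=\emptyset$, $\{\cc\}$, $\{\xx\}$ and $\{\cc,\xx\}$, the doctrine
$\wh P$ is isomorphic under $P$ to $(P)_q$, $((P)_c)_q$, $((P)_q)_x$ and
$(((P)_c)_q)_x$ respectively.
\end{prop}

\begin{proof}
A $(P)_c$-equivalence relation on $(A,\alpha)$ is a partial equivalence
relation $\rho$ with support $\alpha$, and its descent data form
$\Des_\rho$. The condition $|\rho|\le f^*|\sigma|$ follows from
$\rho\le f^\sharp\sigma$. So forgetting $\alpha$ gives the second
isomorphism.

In the last two cases, $(-)_x$ identifies maps $f$ and $g$ when
$\rho(x,y)\le\sigma(fx,gy)$. Putting $y=x$ gives $f\sim g$. Conversely,
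$f\sim g$ gives
$\rho(x,y)\le\sigma(fx,gx)\wedge\sigma(gx,gy)\le\sigma(fx,gy)$.
\end{proof}

Thus the cases $S=\emptyset$, $\{\cc\}$ and $\{\cc,\xx\}$ of \ref{main} are
Theorems 4.5, 4.8 and 5.9 of \citet{MR}, with the same left bi-adjoints.
The case $S=\{\xx\}$ is a universal property for the doctrine in their
Corollary~5.10.

\section{Testing the hypotheses}

The 2012 text asks only that each equivalence relation have a \dfn{descent
quotient}, that is, a quotient $q$ such that $q^*$ reflects the order. We
can say exactly which such targets satisfy the theorem.

\begin{prop}\label{sharp}
Let $Z$ have descent quotients, comprehensions if $\cc\in S$, and
comprehensive diagonals if $\xx\in S$. The following are equivalent.
\begin{enumerate}
\item For every $P$, the functor $-\circ J$ is an equivalence from the
category of 1-arrows $\wh P\to Z$ that preserve quotients, and
comprehensions if $\cc\in S$, to $\ED(P,Z)$.
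\item $Z$ satisfies \textup{(Q1)} and \textup{(Q2)}, and it satisfies
\textup{(Q3)} for pullbacks along projections and, if $\cc\in S$, along
comprehensions.
\end{enumerate}
\end{prop}

\begin{proof}
The proof of \ref{main} uses (Q3) in $Z$ only in \ref{cov}(ii) and in the
last paragraph of \ref{ev}. So (ii) implies (i).

Assume (i). Extend the identity of $Z$ to $L\colon\wh Z\to Z$, and suppress
the isomorphism $LJ\cong\id$. For an equivalence relation $\rho$ on $A$,
let $q$ be the image under $L$ of $\iota\colon JA\to(A,\rho)$. It is a
quotient of $\rho$ with kernel $\rho$, which gives (Q1). Every cover of $Z$
has this form up to isomorphism. For $\alpha$ in $\wh Z(A,\rho)=\Des_\rho$
we have $q^*L\alpha=\alpha$. Together with descent this gives (Q2).

The arrow $q\times\id_B$ is the image of the cover $\iota\times\id_{JB}$,
so it is a cover. Finally, suppose $\cc\in S$. By (Q2), any predicate on
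the codomain of $q$ is $L\alpha$ for some $\alpha$ in $\Des_\rho$. By
\ref{pb}, the pullback of $q$ along its comprehension is the image of the
cover $(A,\alpha\cdot\delta_A)\to(A,\alpha\cdot\rho)$, so it is a cover.
\end{proof}

\begin{exms}\label{cex}
(a) \emph{Descent quotients are not enough.} Let $Z$ be the doctrine of
subgroups on the category of finitely generated torsion-free abelian
groups. It has comprehensions and comprehensive diagonals. An equivalence
relation on $A$ is congruence modulo a subgroup $N$. Its quotient is the
surjection onto $A/N$ modulo torsion, and this is a descent quotient. But
congruence modulo $2$ on $\mathbb Z$ is not a kernel. So (Q1) fails, and by
\ref{sharp} the universal property fails for this $Z$, for every $S$.

\smallskip\noindent
(b) \emph{The 1-arrows must preserve comprehensions.} Suppose $\cc\in S$
and drop that requirement. Then there is no left bi-adjoint at all.

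Regard the chains $\mathbf2=\{0<1\}$ and $\mathbf3=\{0<a<1\}$ as
categories, with subobject doctrines $\Sub_{\mathbf2}$ and
$\Sub_{\mathbf3}$. Both are objects of $\QD_S$, and their only covers are
identities. Define 1-arrows
$G_1,G_2\colon\Sub_{\mathbf2}\to\Sub_{\mathbf3}$ as follows. Both fix the
object $1$ and send the predicate $0$ on it to $a$. The object $0$ is sent
to $a$ by $G_1$ and to $0$ by $G_2$.

Let $P$ be the restriction of $\Sub_{\mathbf2}$ to the object $1$, and
suppose that $\eta\colon P\to P'$ is universal. The inclusion of $P$
extends to $H\colon P'\to\Sub_{\mathbf2}$. If $X$ is the domain of a
comprehension of the predicate $\eta(0)$, then the predicate $0$ restricts
to the top on $HX$, so $HX=0$. Hence $G_1H$ and $G_2H$ are not isomorphic.
Yet $G_1H\eta=G_2H\eta$, which contradicts universality.
\end{exms}

\end{document}
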